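\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}{Definition}
\def\ex{{\rm ex}}
\newcommand{\cir}{\circlearrowright}
\newcommand{\de}{\overrightarrow}

\title{Sharp bounds for the extremal function of convex geometric trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F\"uredi, Kostochka, Mubayi and Verstra\"ete characterized the convex geometric trees with linear extremal function and proved a lower bound of order $n\log\log n$ for all other trees. We raise this bound to $n\log n$, which is optimal and answers their question.

We also find the asymptotics in every linear case. If such a tree has $k$ edges and a crossing, then its extremal function is $(k-1)n-n^{o(1)}$. Its crossing edges form two stars, of sizes $b\le c$. The error term is bounded if and only if $b=c$, and it is $\Theta(\log n)$ if $b<c<2b$. Hence the exact formula known for ordered trees has no analogue of the form $(k-1)n-O(1)$ for all these trees.
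\end{abstract}

\section{Introduction}

The vertices of a \emph{convex geometric} (\emph{cg}) graph are points of a circle, and a copy of one cg graph in another must preserve the clockwise order. Let $\ex_\cir(n,F)$ be the largest size of an $n$-vertex cg graph with no copy of $F$, and let $\ex_\to(n,F)$ be the same quantity for linearly ordered graphs. We write $v_1<\dots<v_s$ for points in clockwise order, and $(u,v)$ for the open clockwise arc from $u$ to $v$. Each edge $uv$ gives two \emph{directed edges} $\de{uv}$ and $\de{vu}$, and the \emph{side} of $\de{uv}$ is $(u,v)$. On the vertex set $\mathbb Z_n$, the \emph{length} of $\de{uv}$ is $v-u$ reduced to $\{1,\dots,n-1\}$. The cyclic chromatic number $\chi_c(F)$ is the least number of disjoint arcs, none spanning an edge, that cover $V(F)$. Implied constants may depend on the forbidden graph.

\subsection{Earlier work}

Bra\ss, K\'arolyi and Valtr~\cite{BKV} asked which cg forests have linear extremal function. The question is open for forests; see~\cite{GP} for recent work on the related problem for 0--1 matrices. For trees it was answered by F\"uredi, Kostochka, Mubayi and Verstra\"ete~\cite{FKMV}, in terms of the following two families.

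\begin{definition}
An \emph{increasing tree} with \emph{first edge} $\de{p_1q_1}$ is the union of a sequence $\de{p_1q_1},\dots,\de{p_aq_a}$, in which each term arises from the previous one by replacing one end with a new vertex on its side.
\end{definition}

\begin{definition}
For $b,c\ge1$, the \emph{double star} $D_{b,c}$ with \emph{spine} $\de{uv}$ has vertices
\[u<y_1<\dots<y_c<x_1<\dots<x_b<v\]
and edges $uv$, $vy_1,\dots,vy_c$ and $ux_1,\dots,ux_b$. A \emph{$(b,c)$-tree} is the union of $D_{b,c}$ and an increasing tree with first edge $\de{vu}$, called its \emph{tail}. The tail may be the single edge $uv$.
\end{definition}

The increasing trees and the $(b,c)$-trees together are the cg \emph{$z$-trees} of~\cite{FKMV}. Reflection preserves the extremal function and exchanges $b$ and $c$, so we always assume $b\le c$.

It is proved in~\cite{FKMV} that cg $z$-trees have linear extremal function, and that $\ex_\cir(n,T)=\Omega(n\log\log n)$ for every other cg tree. That paper also shows that an ordered $z$-tree with $k$ edges has extremal function exactly $(k-1)n-\binom k2$ for $n>k$. Cutting the circle therefore gives
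\begin{equation}\label{ord}
\ex_\cir(n,Z)\le (k-1)n-\binom k2\qquad(n>k)
\end{equation}
for every cg $z$-tree $Z$ with $k$ edges.

Two problems are left open there. The first is whether $n\log\log n$ can be replaced by $n\log n$. The second is to find the extremal function in the linear case, where the double star with the most crossings is named as an obstacle. Trees without crossings go back to Perles (see~\cite{Gao}). For trees with a crossing, the only sharp result we know of is $\ex_\cir(n,D_{1,1})=2n-3$, from~\cite{BKV}; see also the discussion in~\cite{FJKMV}.

\subsection{Results}

Our first theorem covers all cg trees. Part (i) is essentially due to Perles and is included to complete the picture.

\begin{thm}\label{main}
Let $T$ be a cg tree with $k$ edges.
\begin{itemize}
\item[\rm(i)] If $T$ is an increasing tree, then $\ex_\cir(n,T)=\lfloor (k-1)n/2\rfloor$ for all $n>k$.
\item[\rm(ii)] If $T$ is a $(b,c)$-tree, then $\ex_\cir(n,T)=(k-1)n-n^{o(1)}$.
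\item[\rm(iii)] In all other cases $\ex_\cir(n,T)=\Omega(n\log n)$, and this order is attained by a path with four edges.
\end{itemize}
\end{thm}

Thus a single crossing doubles the linear coefficient. In view of~\eqref{ord}, one might expect the error in (ii) to be a constant. Our second theorem determines when this is so. For a cg tree $T$ with $k$ edges, put
\[\delta(n,T)=(k-1)n-\ex_\cir(n,T).\]

\begin{thm}\label{second}
Let $Z$ be a $(b,c)$-tree with $b\le c$.
\begin{itemize}
\item[\rm(i)] If $b=c$, then $\delta(n,Z)=\Theta(1)$.
\item[\rm(ii)] If $b<c<2b$, then $\delta(n,Z)=\Theta(\log n)$.
\item[\rm(iii)] If $c\ge 2b$ and $h=\lceil c/b\rceil$, then
$\Omega(\log n)\le\delta(n,Z)\le\exp\bigl(O((\log n)^{h/(h+1)})\bigr)$.
\end{itemize}
\end{thm}

The $k$-edge double star with the most crossings is $D_{b,c}$ with $c-b\le1$. Its extremal function is therefore $(k-1)n-\Theta(1)$ for odd $k\ge3$, and $(k-1)n-\Theta(\log n)$ for even $k\ge6$. We do not determine the constant in Theorem~\ref{second}(i) in general, nor the order of $\delta(n,Z)$ when $c\ge2b$. The smallest case of the latter problem is $D_{1,2}$.

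\section{Trees with nonlinear extremal function}

This section proves Theorem~\ref{main}(iii). Section~\ref{obs} lists the configurations to be avoided, and Section~\ref{dense} avoids each of them with $\Omega(n\log n)$ edges.

\subsection{The obstructions}\label{obs}

If $\chi_c(T)>2$, then a balanced complete bipartite graph on two disjoint arcs avoids $T$. So we may assume $\chi_c(T)=2$. Call a directed edge \emph{crossed} if it is the spine of a copy of $D_{1,1}$. We use the structure theorem of~\cite{FKMV}, in which the second alternative below appears as a family $\mathcal P$ of three forests.

\begin{thm}[{\cite[Theorem 3.3]{FKMV}}]\label{struct}
A cg tree with $\chi_c=2$ that is not a $z$-tree contains a four-edge path with a crossing, or two crossed directed edges with disjoint sides.
\end{thm}

Consider a path $x'xzyy'$ with $\chi_c=2$. The sets $\{x,y\}$ and $\{x',z,y'\}$ lie on disjoint arcs, and we may assume that $x$ precedes $y$ on its arc. There are six possible orders. The order $x<y<y'<z<x'$ has no crossing. Three of the others are
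\[P_0:\ x<y<x'<z<y',\qquad P_+:\ x<y<z<x'<y',\qquad P_-:\ x<y<z<y'<x',\]
and the last two are the mirror images of $P_+$ and $P_-$.

\subsection{Graphs with $n\log n$ edges}\label{dense}

We may assume that $n=2^{d+1}$, since isolated vertices can be added. The graphs below are not new in themselves. The first is a variant of a graph in~\cite{FKMV}. The other two are ordered hypercubes of the kind used for 0--1 matrices by F\"uredi and Hajnal~\cite{FH} and, for pairs of excluded matrices, by Tardos~\cite{T}.

\medskip\noindent
{\bf Construction avoiding $P_0$ and $\mathcal P$.}
In $\mathbb Z_n$, join every even $u$ to $u+2^s-1$ for $1\le s\le d-1$. This gives $(d-1)n/2$ edges. A directed edge from an even to an odd vertex has length less than $n/4$; call it \emph{short}. All other directed edges have length more than $3n/4$.

No short edge $\de{uv}$ is crossed. Indeed, suppose it has length $2^s-1$ and $u<y<x<v$ with $ux$ and $yv$ edges. The lengths of $\de{ux}$ and $\de{yv}$ are at most $2^{s-1}-1$ each, but their sum exceeds $2^s-1$, which is impossible.

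Of two directed edges with disjoint sides, one is short, so they are not both crossed. In a copy of $P_0$, both $\de{xz}$ and $\de{zy}$ are crossed, and one of them is short according to the parity of $z$. So there is no copy of $P_0$ either.

\medskip\noindent
{\bf Constructions avoiding $P_+$ and $P_-$.}
Put a copy of the power set of $[d]$ on each of two disjoint arcs. Join two sets on different arcs if they are disjoint and their union misses exactly one element, the \emph{label} of the edge. This gives $dn/4$ edges. Order each arc clockwise by increasing total weight, where the element $i$ has weight $2^i$ on the first arc. On the second arc it has weight $2^i$ in the graph $H_+$, and $2^{d+1-i}$ in the graph $H_-$.

Take a path $x'xzyy'$ in either graph such that $x$ precedes $y$ on one arc, and $z$ precedes $x'$ and $y'$ on the other. Let $w$ be the weight on the arc of $z$, and $\bar w$ the weight on the arc of $x$. Let $zx$ and $zy$ have labels $i$ and $j$. Then $x$ and $y$ are the complements of $z\cup\{i\}$ and $z\cup\{j\}$, so $\bar w(i)>\bar w(j)$.

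The set $x'$ arises from $z$ by adding $i$ and removing another element, and $w(x')>w(z)$. As the weights are distinct powers of two,
\[w(i)/2\le w(x')-w(z)<w(i),\qquad\text{and likewise}\qquad w(j)/2\le w(y')-w(z)<w(j).\]
Hence $x'$ precedes $y'$ exactly when $w(i)<w(j)$. This inequality is false in $H_+$ and true in $H_-$. So $H_+$ avoids $P_+$ and $H_-$ avoids $P_-$.

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
The lower bound follows from Theorem~\ref{struct}, the three graphs above, and their mirror images.

For sharpness, recall that the ordered path $P$ with edges $13,14,24$ satisfies $\ex_\to(n,P)=O(n\log n)$ (see \cite{T} and \cite[Section 2.1]{FKMV}). Cut the circle of a $P_0$-free graph and delete the longest edge to the right at each vertex. A remaining copy $x<y<x'<z$ of $P$ would form $P_0$ together with the edge deleted at $y$. Thus $\ex_\cir(n,P_0)\le\ex_\to(n,P)+n=O(n\log n)$.
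\end{proof}

\section{Trees with linear extremal function}

Section~\ref{red} treats increasing trees and reduces Theorem~\ref{second} to double stars. Section~\ref{con} constructs dense graphs avoiding $D_{b,c}$. Section~\ref{upper} shows that a logarithmic loss is unavoidable when $b<c$.

\subsection{Increasing trees and tails}\label{red}

We begin with Perles' argument.

\begin{lem}\label{peel}
Let $T$ be an increasing tree with $a$ edges. In an $n$-vertex cg graph, all but at most $(a-1)n$ directed edges are first edges of copies of $T$.
\end{lem}

\begin{proof}
Use induction on $a$, the case $a=1$ being trivial. Let $T'$ be $T$ without its first edge, and let $X$ be the set of first edges of copies of $T'$. Suppose the first two directed edges of $T$ start at the same vertex; the other case is symmetric. Among the members of $X$ starting at a given vertex, each one other than the shortest extends a copy of $T'$ on the shortest to a copy of $T$. So at most $n$ members of $X$ are lost.
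\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
The upper bound is immediate from Lemma~\ref{peel}. For the lower bound, join all pairs in $\mathbb Z_n$ at cyclic distance at most $\lfloor(k-1)/2\rfloor$. If $k$ is even, add a matching of size $\lfloor n/2\rfloor$ formed by pairs at distance $\lfloor n/2\rfloor$. The graph has $\lfloor(k-1)n/2\rfloor$ edges.

The directed edges of a copy of $T$ have $k$ strictly decreasing lengths. Only $k-1$ lengths occur, unless $k$ is even and $n$ is odd. In that case $k$ lengths occur, and the copy must use $(n+1)/2$ and $(n-1)/2$ consecutively. Then two edges of the matching share a vertex, a contradiction.
\end{proof}

\begin{lem}\label{tail}
Let $Z$ be a $(b,c)$-tree whose tail has $a$ edges, let $D=D_{b,c}$, and let $M=2^{a-1}$. For $n\ge2$,
\[\delta(n,Z)\ge\delta(n,D)\qquad\text{and}\qquad\delta(Mn,Z)\le M\,\delta(n,D).\]
\end{lem}

\begin{proof}
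Note that $Z$ has $a+b+c$ edges and $D$ has $1+b+c$. From a $Z$-free graph, delete every edge that in some direction is not the first edge of a copy of the tail. By Lemma~\ref{peel}, at most $(a-1)n$ edges are deleted. What remains is $D$-free, since a copy of $D$ with spine $\de{uv}$ and a tail with first edge $\de{vu}$ form $Z$. This proves the first inequality.

For the second, place an extremal $D$-free graph on each residue class modulo $M$ in $\mathbb Z_{Mn}$. Add the $(a-1)Mn$ \emph{band edges} joining $u$ to $u+2^s$, where $0\le s\le a-2$. Every directed edge of length less than $M$ then has length $2^s$ for such an $s$. Suppose that there is a copy of $Z$, with its double star labelled as in the definition.

If $\de{uv}$ has length $2^s<M$, then $\de{ux_1}$ and $\de{y_1v}$ have length at most $2^{s-1}$ each, so they cannot cross. If $\de{vu}$ has length less than $M$, then the tail needs $a$ distinct lengths below $M$, but only $a-1$ are available. Hence $u\equiv v\pmod M$.

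If some $ux_j$ is a band edge, then $x_j=u+2^s$ with $2^s\le M/2$, so $y_1\in(u,u+M/2)$. But $v$ has no neighbour in this arc: the arc misses the residue class of $v$, and all its points are more than $M/2$ away from $v$. By symmetry no $vy_j$ is a band edge. So the double star lies in one residue class, a contradiction.
\end{proof}

For example, take $a=2$ and $b=c=1$. Since triangulations avoid $D_{1,1}$, Lemma~\ref{tail} and~\eqref{ord} give $\ex_\cir(n,Z)=3n-6$ for all even $n\ge6$.

\subsection{Graphs avoiding a double star}\label{con}

In this subsection the vertices lie on the real line, which we regard as a cut circle. For an edge $uv$ with $u<v$, consider the following conditions.
\begin{itemize}
\item[(I)] For some point $m\in[u,v]$, the vertex $v$ has fewer than $c$ neighbours in $(u,m)$, and $u$ has fewer than $b$ neighbours in $(m,v)$.
\item[(L)] For some point $m\le u$, the vertex $u$ has fewer than $c$ neighbours outside $[m,v]$, and $v$ has fewer than $b$ neighbours in $(m,u)$.
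\item[(R)] For some point $m\ge v$, the vertex $u$ has fewer than $c$ neighbours in $(v,m)$, and $v$ has fewer than $b$ neighbours outside $[u,m]$.
\end{itemize}
Any point on the side of the spine of $D_{b,c}$ comes after all the $y_i$ or before all the $x_i$. So (I) prevents $\de{uv}$ from being a spine, and each of (L) and (R) prevents $\de{vu}$ from being one. A graph is therefore $D_{b,c}$-free if every edge satisfies (I) and at least one of (L) and (R).

\begin{lem}\label{con1}
We have $\delta(n,D_{b,b})=O(1)$, and $\delta(n,D_{b,c})=O(\log n)$ for $b<c<2b$.
\end{lem}

\begin{proof}
Let $t=c-b$, so that $0\le t<b$, and let $W=4b^2$.

\medskip\noindent
{\bf Construction.} We build levels $V_0,V_1,\dots$. The level $V_j$ is divided from left to right into \emph{clusters} $C_j(1),\dots,C_j(n_j)$ of size $b$, and $n_0=n$.

Given $V_j$, let $Y_j$ be the set of $y\in[n_j]$ with residue in $\{0,\dots,t-1\}$ modulo $b$, with at most $b-1$ of its largest elements removed so that $b$ divides $|Y_j|$. For each $y\in Y_j$, insert a vertex $v_y$ immediately after the last vertex of $C_j(y)$. These vertices form $V_{j+1}$. We stop when $Y_j$ is empty. If $t=0$ there is one level. Otherwise $b\ge2$ and $n_{j+1}\le n_j/2$, so there are $O(\log n)$ levels.

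There are three kinds of edges. In their description, clusters that do not exist are ignored.
\begin{itemize}
\item \emph{Path edges} join every vertex of $C_j(x)$ to every vertex of $C_j(x+W)$.
\item \emph{Links} join $v_y\in V_{j+1}$ to every vertex of $C_j(y-s(W+1))$, for $1\le s\le b$.
\item \emph{Hub edges.} For each level $j$ and each $p$ with $0\le p<W$, add $b^2$ \emph{hubs} $z(\alpha,\beta)$ with $\alpha,\beta\in[b]$, in lexicographic order and to the right of all levels. Join the $\alpha$th vertex of $C_j(qW+p)$ to all $z(\alpha,\cdot)$ if $q$ is even, and to all $z(\cdot,\alpha)$ if $q$ is odd.
\end{itemize}

Since $W+1\equiv1\pmod b$, a vertex of $C_j(x)$ has at most $t$ links to the right, and exactly $t$ unless $n_j-x=O(1)$. So, apart from $O(1)$ vertices and hubs per level, every vertex has exactly $b+t+b=b+c$ neighbours to its right. The $n$ rightmost vertices therefore span as many edges as the lemma requires. It remains to check (I), and (L) or (R), for every edge.

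Suppose $v_{y'},v_y\in V_{j+1}$ are adjacent and $y'<y$. They are at least $(W-1)b$ places apart in $Y_j$, and moving $t$ places in $Y_j$ changes the value by $b$. As $1\le t\le b-1$,
\begin{equation}\label{gap}
y-y'\ge\frac{b^2(W-1)}{b-1}-b>(b+1)(W+1).
\end{equation}
Thus, at any vertex, the links to the left are shorter than the path edges to the left. To the right, a vertex has first its path neighbours, then its link neighbours, and then its hubs.

Fix $u\in C_j(x)$. Let $m_u$ be the first vertex of $C_j(x-W)$, or a point left of all vertices if $x\le W$. Then $u$ has no neighbour left of $m_u$. We consider the edges from $u$ to the right.

\medskip\noindent
{\bf Case 1.} \emph{A path edge $uv$.} Condition (I) holds with $m=u$. Let $u$ be the $\alpha$th vertex of its cluster and $v$ the $\beta$th of its own. They have a common hub $z$, which is the $\beta$th hub of $u$ and the $\alpha$th hub of $v$. In $(v,z)$, the vertex $u$ has at most $(b-\beta)+t+(\beta-1)=c-1$ neighbours. Outside $[u,z]$, the vertex $v$ has $(\alpha-1)+(b-\alpha)=b-1$ neighbours. So (R) holds with $m=z$.

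\medskip\noindent
{\bf Case 2.} \emph{A link $uv$.} The neighbours of $v$ in $V_j$ fill clusters whose indices are $W+1$ apart. For (I), let $m$ be the last vertex of $C_j(x+W)$. Then $v$ has at most $b-1$ neighbours in $(u,m)$, all in $C_j(x)$, and $u$ has at most $t-1$ neighbours in $(m,v)$.

For (L), take $m=m_u$. Outside $[m,v]$, the vertex $u$ has at most $(t-1)+b=c-1$ neighbours. By~\eqref{gap}, no path neighbour of $v$ lies in $(m,u)$. So the neighbours of $v$ in $(m,u)$ belong to $C_j(x)$, and there are at most $b-1$ of them.

\medskip\noindent
{\bf Case 3.} \emph{A hub edge $uz$.} The hub $z$ has exactly one neighbour in each cluster $C_j(x+sW)$, $s\in\mathbb Z$, and no others. For (I), let $m$ be the last right neighbour of $u$ that is not a hub, or $m=u$ if there is none. Then $u$ has at most $b-1$ neighbours in $(m,z)$. If $t\ge1$, a neighbour of $z$ in $(u,m)$ has $0<sW\le b(W+1)$, so there are at most $b\le c-1$ of them. If $t=0$, any such neighbour lies in $C_j(x+W)\setminus\{m\}$, so there are at most $b-1$.

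For (L), take $m=m_u$. The vertex $u$ has at most $b-1$ neighbours outside $[m,z]$. The neighbours of $z$ in $(m,u)$ lie in $C_j(x-W)\setminus\{m\}$, so there are at most $b-1$.
\end{proof}

For larger $c/b$ we use hubs at several very different distances. The hubs then receive their own edges in further copies of the same construction.

\begin{lem}\label{con2}
If $b\le c$ and $h=\lceil c/b\rceil$, then $\delta(n,D_{b,c})\le\exp\bigl(O((\log n)^{h/(h+1)})\bigr)$.
\end{lem}

\begin{proof}
Write $c=c_1+\dots+c_h$ with $1\le c_r\le b$ and $c_h=b$. Let $g=\lceil(\log n)^{1/(h+1)}\rceil$, $K=300b$ and $A=12Kh$. Put
\[X_0=b+1,\qquad X_r=(AX_{r-1})^g\quad(1\le r\le h),\qquad N=X_h,\qquad w=\frac{N}{3X_{h-1}}.\]
Then $3X_{r-1}$ divides $X_r$, and $\log N=O(g^h)$. All new points below are chosen distinct from all earlier ones.

\medskip\noindent
{\bf Modules.} A \emph{thread} of scale $\sigma$ and offset $\theta$ is a sequence of points $u_y\in[\theta+y\sigma,\theta+(y+\frac12)\sigma)$, $y\in\mathbb Z$. A \emph{module} of scale $\sigma$ is built on $w$ disjoint threads with this scale and a common offset. We describe it in coordinates where $\sigma=1$ and $\theta=0$, writing $u_{i,y}$, with $0\le i<w$, for the thread points. Cut thread $i$ into \emph{segments} of $N$ consecutive points, beginning at the indices $qN+3iX_{h-1}$, $q\in\mathbb Z$. Now add the following points and edges.
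\begin{itemize}
\item \emph{Hubs of type $r<h$.} For each $i$, each $q\in\mathbb Z$ and each residue class modulo $3X_{r-1}$, add $c_r$ points in $[(q+2)X_r,(q+2)X_r+1)$. Join them to all $u_{i,y}$ with $y$ in this class and $qX_r\le y<(q+1)X_r$.
\item \emph{Hubs of type $h$.} For each $q\in\mathbb Z$ and $0\le s<N$, add $b$ points in $[(q+3)N,(q+3)N+1)$, placing those with larger $s$ further left. Join them to $u_{i,\,qN+3iX_{h-1}+s}$ for all $i$.
\item \emph{Starters and path edges.} For a segment beginning at index $y_0$, add one \emph{starter} in $[y,y+\frac12)$ for each $y_0-b\le y<y_0$. List these starters and then the segment, from left to right. Join each point of the segment to its $b$ predecessors in the list.
\end{itemize}

We say that a thread point \emph{owns} its $c$ hub edges and its $b$ path edges to the left. No edge has two owners. The following facts are immediate.
\begin{itemize}
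\item[(a)] Path edges have length between $\frac12$ and $X_0$.
\item[(b)] Hub edges of type $r$ have length greater than $X_r$. Their length is less than $2X_r+1$ if $r<h$, and less than $3N+1$ if $r=h$.
\item[(c)] Two neighbours of a hub of type $r$ are more than $3X_{r-1}-\frac12\ge2X_{r-1}+1$ apart.
\end{itemize}
Call the hubs and starters \emph{terminals}, and give the starters type $h$. An interval of length $50X_r$ contains at most $KwX_{r-1}$ terminals of type $r$.

\medskip\noindent
{\bf Construction.} Begin with one module of scale $1$. For each module, of scale $\sigma$ say, and each $r\in[h]$ with $100X_r\sigma\le n$, proceed as follows. Divide the line into cells of length $50X_r\sigma$. Take the terminals of type $r$ of this module, and add new points to them until there are exactly $KwX_{r-1}$ in each cell. The points in even cells split into $KwX_{r-1}$ threads of scale $100X_r\sigma$, and so do those in odd cells. On these threads build $2KX_{r-1}$ modules, the \emph{children} of the given one.

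Give a module of scale $\sigma$ the weight $\sigma^{-1/g}$. The total weight of its children, divided by its own weight, is at most
\[\sum_{r=1}^h2KX_{r-1}X_r^{-1/g}=\frac{2Kh}{A}<\frac12.\]
So the total weight of all modules is at most $2$. As all scales are at most $n$, there are at most $2n^{1/g}$ modules.

Choose $x\le n$ so that $I=[0,x]$ contains exactly $n$ points. A point of $I$ owns $b+c$ edges inside $I$ unless it is one of the following:
\begin{itemize}
\item a thread point of a module of scale $\sigma$, within $4N\sigma$ of an end of $I$;
\item a terminal of type $r$ of a module of scale $\sigma$, where $100X_r\sigma>n$.
\end{itemize}
Each module contributes $O(N^2)$ such points. So $I$ spans at least $(b+c)n-O(N^2n^{1/g})$ edges. By the choice of $g$, this is the required number.

\medskip\noindent
{\bf Absence of $D_{b,c}$.} Fix a module and use its coordinates. A point is a thread point of at most one module and a terminal of at most one. So (a) and (b) give one more fact.
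\begin{itemize}
\item[(d)] Edges of other modules have length less than $\frac1{10}$ at a thread point of our module, and more than $50X_r$ at one of its terminals of type $r$.
\end{itemize}

Let $uv$ be a path edge with $u<v$. For (I), take $m=u+\frac14$. Then $v$ has no neighbour in $(u,m)$, and $u$ has at most $b-1$ in $(m,v)$. For (R), let $m$ be the last hub of $v$. Outside $[u,m]$, the vertex $v$ has at most $b-1$ neighbours, all of them predecessors. In $(v,m)$, the vertex $u$ has at most $b-1$ path neighbours and at most $c-b$ hubs of types below $h$. It has no other neighbours there. Indeed, if $u$ is a thread point then its hubs of type $h$ lie to the right of $m$, and if $u$ is a starter then (d) applies.

Let $uz$ be a hub edge of type $r$. For (I), take $m=u+2X_{r-1}+1<z$. By (c) and (d), the hub $z$ has no neighbour in $(u,m)$. By (a), (b) and (d), the neighbours of $u$ in $(m,z)$ are hubs of type $r$, so there are at most $b-1$. For (L), take $m=u-X_0$. Again $z$ has no neighbour in $(m,u)$, while the neighbours of $u$ outside $[m,z]$ are among its $c-1$ other hubs.
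\end{proof}

\subsection{The loss for unbalanced double stars}\label{upper}

We bound the sum of certain vertex weights by $O(\delta n)$, and then show that large weights must occur at every scale.

\begin{lem}\label{loss}
If $b<c$, then $\displaystyle\delta(n,D_{b,c})\ge\frac{\ln n}{40(c+2)}-O(1)$.
\end{lem}

\begin{proof}
Let $G$ be a $D_{b,c}$-free cg graph with $(b+c)n-\delta$ edges, and cut the circle so that $V(G)=[n]$. In this proof an edge $e=uv$ always has $u<v$, and its length is $|e|=v-u$.

Let $\rho_1(u)\ge\rho_2(u)\ge\cdots$ be the lengths of the edges from $u$ to the right, and $\lambda_1(u)\ge\lambda_2(u)\ge\cdots$ those to the left. Both lists are continued by zeros. Put $R_i=\sum_u\rho_i(u)$ and $L_j=\sum_u\lambda_j(u)$. The edge $e=uv$ has \emph{rank} $(i,j)$ if $|e|=\rho_i(u)=\lambda_j(v)$.

An edge of rank $(i,j)$ has $i\le c$ or $j\le b$, since otherwise $\de{vu}$ is a spine. Moreover,
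\begin{align}
\alpha(e)&:=\lambda_{j-b}(v)-|e|-\lambda_{c+1-i}(u)\ge0&&\text{if }j>b,\label{f1}\\
&\phantom{{}:={}}\rho_{i-c}(u)-|e|-\rho_{b+1-j}(v)\ge0&&\text{if }i>c,\label{f2}\\
\beta(e)&:=|e|-\rho_{i+b}(u)-\lambda_{j+c}(v)\ge0&&\text{always.}\label{f3}
\end{align}
Suppose~\eqref{f1} fails. Take the $i-1$ neighbours of $u$ right of $v$ and the $c+1-i$ leftmost neighbours of $u$. On the side of $\de{vu}$, these $c$ vertices precede the $b$ neighbours of $v$ that lie nearest to $u$ on its left. This gives $D_{b,c}$. The proof of~\eqref{f2} is the mirror image of this, with $b$ and $c$ exchanged. If~\eqref{f3} fails, then the first $c$ neighbours of $v$ in $(u,v)$ precede the last $b$ neighbours of $u$ there, so $\de{uv}$ is a spine. Put $\alpha(e)=0$ when $j\le b$.

\medskip\noindent
{\bf Summing the inequalities.} Give each vertex $c$ \emph{right slots} and $b$ \emph{left slots}. An edge $uv$ of rank $(i,j)$ fills the right slot $(u,i)$ if $i\le c$, and the left slot $(v,j)$ if $j\le b$. Every edge fills a slot. So $\delta$ is the number of empty slots plus the number of edges that fill two slots. Call a slot \emph{bad} if it is empty or its edge fills two slots, and \emph{good} otherwise. At most $\delta$ right slots and at most $\delta$ left slots are bad.

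The edges with $j>b$ correspond to the good right slots. Sum~\eqref{f1} over them. The differences $\lambda_{j-b}(v)-\lambda_j(v)$ telescope to at most $L_1+\dots+L_b$, and the last terms add up to at least $L_1+\dots+L_c-\delta n$. Hence
\begin{equation}\label{s1}
\sum_e\alpha(e)+L_{b+1}+\dots+L_c\le\delta n.
\end{equation}
Let $S$ be the total length of all edges. Counting by slots gives $S\ge\sum_{i\le c}R_i+\sum_{j\le b}L_j-\delta n$. Summing~\eqref{f3} gives $\sum_e\beta(e)=\sum_{i\le b}R_i+\sum_{j\le c}L_j-S$. Together with~\eqref{s1}, these yield
\begin{equation}\label{s2}
\sum_e\beta(e)+R_{b+1}+\dots+R_c\le2\delta n.
\end{equation}

Let $\gamma(v)$ be the $(b+1)$st largest length among all edges at $v$, or $0$ if $v$ has degree at most $b$. Then
\[\gamma(v)\le\lambda_{b+1}(v)+\rho_{b+1}(v)+\sum_{j=1}^b\min\{\lambda_j(v),\rho_{b+1-j}(v)\}.\]
Suppose the left slot $(v,j)$ is good, filled by an edge $uv$ of rank $(i,j)$ with $i>c$. If $i\le2c$, the $j$th minimum is at most $|uv|\le\rho_{c+1}(u)$. If $i>2c$, it is at most $\rho_{i-c}(u)-\rho_i(u)$ by~\eqref{f2}. For fixed $u$, these bounds add up to at most $2c\rho_{c+1}(u)$. Bad slots contribute at most $\delta n$ in total. Since $b<c$, inequalities~\eqref{s1} and~\eqref{s2} give $L_{b+1}\le\delta n$ and $R_{c+1}\le R_{b+1}\le2\delta n$. Therefore $\sum_v\gamma(v)\le(4c+4)\delta n$.

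Put $\omega(u)=n$ if $u$ has a bad right slot. Otherwise put
\[\omega(u)=\gamma(u)+\sum_{e=uv,\ v>u}\bigl(\alpha(e)+\beta(e)\bigr).\]
The estimates above show that
\begin{equation}\label{s3}
\sum_u\omega(u)\le(4c+8)\delta n.
\end{equation}

\medskip\noindent
{\bf Claim.} \emph{For each integer $\ell\ge1$, every interval $J$ of $10\ell$ vertices contains a vertex $u$ with $\omega(u)\ge\ell$.}

\medskip
Suppose not. Then all right slots in $J$ are good. Call an edge \emph{short} if its length is less than $2\ell$, and \emph{long} otherwise. Every edge $e=uv$ with both ends in $J$ is short, since~\eqref{f3} gives
\[|e|\le\beta(e)+\gamma(u)+\gamma(v)\le\omega(u)+\omega(v)<2\ell.\]
Let $\mu(u)$ be the length of the longest short edge from $u$ to the left, or $0$ if there is none. Choose $u_0$ with $[u_0-5\ell,u_0+4\ell]\subseteq J$. Let $u\ge u_0$ be the largest vertex with $\mu(u)\ge u-u_0$. Such a vertex exists, and $u<u_0+2\ell$.

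As $\gamma(u)<\ell$, there are at most $b$ long edges at $u$. If $f$ of them go left, then $\mu(u)=\lambda_{f+1}(u)$, and at most $b-f$ go right. Put $i=c-f$, so that $i>b-f\ge0$. The good slot $(u,i)$ is then filled by a short edge $e=uv$ of rank $(i,j)$ with $j>b$. By the definition of $\alpha$,
\[\lambda_{j-b}(v)=(v-u)+\mu(u)+\alpha(e)<5\ell.\]
Since $u_0<v<u_0+4\ell$, the left edge at $v$ of this length has both ends in $J$, so it is short. Thus $\mu(v)\ge(v-u)+\mu(u)\ge v-u_0$, contrary to the choice of $u$. This proves the claim.

\medskip
By the claim, at least $\lfloor n/(10\ell)\rfloor$ vertices have $\omega\ge\ell$. Summing over $\ell$ gives $\sum_u\omega(u)\ge\frac1{10}n\ln n-O(n)$, and~\eqref{s3} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{second} and~\ref{main}(ii)]
Let $Z$ be a $(b,c)$-tree with $k$ edges, and let $M$ be as in Lemma~\ref{tail}. That lemma, with fewer than $M$ isolated vertices added, gives for $n\ge2M$
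\[\delta(n,D_{b,c})\le\delta(n,Z)\le M\,\delta(\lfloor n/M\rfloor,D_{b,c})+(k-1)M.\]
The upper bounds in Theorem~\ref{second} now follow from Lemmas~\ref{con1} and~\ref{con2}. The lower bounds follow from~\eqref{ord} when $b=c$, and from Lemma~\ref{loss} when $b<c$. In every case $\delta(n,Z)=n^{o(1)}$, which is Theorem~\ref{main}(ii).
\end{proof}

\end{document}
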